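\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\1{\mathbf{1}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\diag{\operatorname{diag}}
\def\weak{\stackrel{\mathcal{D}}{\longrightarrow}}

\title{Efficient estimation of the directions of reflection\\ for Brownian motion in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Brownian motion in a wedge of opening $\xi$ is reflected on the two faces at unknown angles $\theta_1,\theta_2$ and observed at $n$ equidistant times. We find the optimal rate and the efficient limit law for estimating the angles. The result covers high and low sampling frequencies and all $\alpha=(\theta_1+\theta_2)/\xi<2$, including the range in which the process is not a semimartingale. The rate has a phase transition: it is $n^{1/4}$ for $\alpha<1$, $n^{1/4}\sqrt{\log n}$ for $\alpha=1$ and $n^{\alpha/4}$ for $\alpha>1$. In each case the model is locally asymptotically mixed normal. The information is carried by the local times on the faces if $\alpha<1$, and by the local time at the vertex otherwise. One estimator is efficient in all three regimes and yields confidence regions without knowledge of the regime. The proof continues the transition kernel to complex angles, with a total variation bound that holds up to the vertex.
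\end{abstract}

\section{Introduction and preliminaries}

As long as all its servers are busy, a heavily loaded queueing network behaves like a Brownian motion. A server that runs empty stops feeding the others. In the diffusion limit this appears as a push at the boundary, in a direction dictated by the routing \citep{HR,Reiman}. With two stations, a linear change of coordinates turns the limit into obliquely reflected Brownian motion in a wedge, which is also the basic model for reflection at a corner. We ask how accurately the directions of reflection can be learned from snapshots of one path.

To define the process, let $S=\{re^{i\phi}:r\ge0,\ 0\le\phi\le\xi\}$ with $0<\xi<2\pi$. Its faces, without the vertex $0$, are $F_1=\{\phi=0\}$ and $F_2=\{\phi=\xi\}$. Let $e_j$ be the unit vector in $F_j$ and $\nu_j$ the inward normal, and put
\[
v_j=\nu_j-e_j\tan\theta_j,\qquad \alpha=\frac{\theta_1+\theta_2}{\xi},\qquad \Theta=\{\theta\in(-\pi/2,\pi/2)^2:\alpha<2\}.
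\]
\citet{VW} proved the following. For $\theta\in\Theta$ and $x\in S$ there is exactly one law $\Pr_x^\theta$ of a continuous process $X$ in $S$ that starts at $x$, spends zero time at the vertex, and makes $u(X_t)-\frac12\int_0^t\Delta u(X_s)ds$ a submartingale for every $u\in C_b^2(S)$ that is constant near $0$ and has $v_j\cdot\nabla u\ge0$ on $F_j$. No such law exists for $\alpha\ge2$. The process is Feller and strong Markov. It reaches the vertex almost surely if $\alpha>0$, and avoids it at all positive times if $\alpha\le0$. While it stays in a region that meets $\partial S$ only in $F_j$, it is the half-plane process
\begin{equation}\label{eq:local}
dX_t=dW_t+v_j\,dL_t^j,
\end{equation}
where $W$ is a planar Brownian motion and $L^j$ is continuous and increases only on $F_j$. This defines a measure $dL^j$ on $\{t:X_t\neq0\}$, and $L^j_t$ denotes its mass up to time $t$. Uniqueness in law implies that $X$ has Brownian scaling. Two positive harmonic functions will be used throughout:
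\[
\Phi=r^{\alpha}\cos(\alpha\phi-\theta_1),\qquad h=r^{-\alpha}\cos(\alpha\phi-\theta_1).
\]
The process is transient for $\alpha<0$ and recurrent with infinite invariant measure $h(z)dz$ for $\alpha\ge0$ \citep{W85a}. It is a semimartingale only for $\alpha<1$ \citep{W85b}.

The wedge is known, $\theta$ is unknown, $X_0=x_0$, and we observe
\[
X_{kt_n},\qquad k=0,1,\dots,n.
\]
The horizon $T_n=nt_n$ is either a fixed number $T$ or tends to infinity. The second case includes a constant step $t_n$. There are two obstacles to a likelihood theory:
\begin{itemize}
\item the angles act through a drift that is singular in time, so Girsanov's theorem does not relate the laws for different angles;
\item there is no invariant probability, and for $\alpha\ge1$ the usual limit theorems for discretized semimartingales do not apply either.
\end{itemize}
We show that the model is nevertheless locally asymptotically mixed normal (LAMN) at every $\theta\in\Theta$, with rate
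\begin{equation}\label{eq:rate}
r_n=\begin{cases}n^{1/4},&\alpha<1,\\ n^{1/4}\sqrt{\log n},&\alpha=1,\\ n^{\alpha/4},&1<\alpha<2,\end{cases}
\end{equation}
whatever the sampling frequency (Theorem~\ref{thm:LAMN}). We also construct an efficient estimator (Theorem~\ref{thm:est}). The rate can be understood by counting. Only observations within distance about $\sqrt{t_n}$ of the boundary are informative. About $\sqrt n$ of them lie along the faces at macroscopic distance from the vertex and, if $\alpha>0$, about $n^{\alpha/2}$ lie next to the vertex. The vertex thus takes over exactly when the semimartingale property is lost. At $\alpha=1$ all intermediate scales contribute equally.

We know of no earlier rate, lower bound or limit theorem for this problem. Statistical work on reflected diffusions takes the direction of reflection as known, and estimates the coefficients \citep{GHR,HX}, the domain \citep{CFMP} or interior barriers \citep{VS}. Routing probabilities have been estimated from snapshots of infinite-server networks \citep{GMRW}, where no boundary effect is involved. The closest results concern the parameter of one-dimensional skew Brownian motion. There the transition density is elementary, and the maximum likelihood estimator is mixed normal at rate $n^{1/4}$ \citep{LMT,LM}; the underlying local time asymptotics go back to \citet{Jacod}. On the analytic side, \citet{LR} differentiate the paths of reflected diffusions with respect to the directions of reflection, under conditions that make the Skorokhod map Lipschitz. We need differentiability of the likelihood instead, and we need it on all of $\Theta$. To reduce a growing horizon to a fixed one we combine self-similarity with a coupling of the starting points, a technique used by \citet{BHR} for the threshold of oscillating Brownian motion.

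Section~\ref{sec:main} states the results and their statistical consequences. Section~\ref{sec:preview} divides the proof into three steps, which are carried out in Sections~\ref{sec:I}--\ref{sec:III}.

\section{Main results}\label{sec:main}

By scaling, $Y_k=t_n^{-1/2}X_{kt_n}$ is the process sampled at unit steps. Proposition~\ref{prop:holo} below shows that it has an almost everywhere positive transition density $p_\theta(x,y)$, which is analytic in $\theta$ as an element of $L^1(dy)$. We take jointly measurable versions and write
\[
s_\theta=\frac{\nabla_\theta p_\theta}{p_\theta},\qquad I_\theta(x)=\int_S (s_\theta s_\theta^\top p_\theta)(x,y)\,dy
\]
for the score and the Fisher information of one step. Put
\[
M_n=\frac1{r_n}\sum_{k=1}^ns_\theta(Y_{k-1},Y_k),\qquad J_n=\frac1{r_n^2}\sum_{k=0}^{n-1}I_\theta(Y_k),\qquad \mathcal L_n(\theta)=\prod_{k=1}^np_\theta(Y_{k-1},Y_k).
\]

Three more objects are needed to describe the limit. The first is the information in a half-plane. Let $\gamma$ be the standard normal density. In tangential and normal coordinates, the process \eqref{eq:local} with angle $\vartheta$, started at $(0,b)$, has at time one the density
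\[
q_\vartheta(b;a',b')=\gamma(a')\{\gamma(b'-b)-\gamma(b'+b)\}+2\int_0^\infty(b+b'+l)\gamma(b+b'+l)\gamma(a'+l\tan\vartheta)\,dl .
\]
This follows from the joint law of a Brownian motion and its minimum. Set
\[
\iota(\vartheta,b)=\int_0^\infty\!\!\int_\R\frac{(\partial_\vartheta q_\vartheta)^2}{q_\vartheta}(b;a',b')\,da'\,db',\qquad \bar\iota(\vartheta)=\int_0^\infty\iota(\vartheta,b)\,db.
\]
We shall see that $0<\bar\iota<\infty$.

The second is the local time at the vertex. For $\alpha>0$, $\Phi(X)$ is a continuous local submartingale (Lemma~\ref{lem:dynkin}), and we let $\ell$ be its increasing part.

The third is the rescaled path $Z^n=(T_n^{-1/2}X_{T_nt})_{t\le1}$, which is the same reflected process started at $x_0/\sqrt{T_n}$. If the horizon is fixed, put $Z=Z^n$. If $T_n\to\infty$, let $Z$ be the process started at the vertex. With $L^j$ and $\ell$ the local times of $Z$, define
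\begin{equation}\label{eq:J}
J=\begin{cases}
2\diag\big(\bar\iota(\theta_1)L_1^1,\ \bar\iota(\theta_2)L_1^2\big),&\alpha<1,\\[3pt]
\dfrac{\ell_1}{\xi}\diag\big(\bar\iota(\theta_1)\cos\theta_1,\ \bar\iota(\theta_2)\cos\theta_2\big),&\alpha=1,\\[7pt]
\dfrac{2\ell_1}{\alpha\xi}\displaystyle\int_SI_\theta(z)h(z)\,dz,&1<\alpha<2.
\end{cases}
\end{equation}
Let $\mathcal N$ be a standard normal vector in $\R^2$, independent of $Z$.

\begin{thm}\label{thm:LAMN}
Let $\theta\in\Theta$ and $x_0\in S$. Under $\Pr^\theta_{x_0}$, for every bounded sequence $(u_n)$ in $\R^2$,
\[
\log\frac{\mathcal L_n(\theta+u_n/r_n)}{\mathcal L_n(\theta)}=u_n^\top M_n-\frac12u_n^\top J_nu_n+o_\Pr(1),
\qquad (Z^n,M_n,J_n)\weak(Z,J^{1/2}\mathcal N,J).
\]
The matrix $J$ is finite. Up to a null set, it is positive definite exactly when $Z$ visits both faces (if $\alpha<1$) or the vertex (if $\alpha\ge1$) before time one. This has probability one if $T_n\to\infty$ or $x_0=0$.
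\end{thm}

Now let $\Theta_0\subset\Theta$ be compact with nonempty interior, and define
\[
\hat\theta_n=\frac{\int_{\Theta_0}\theta'\sqrt{\mathcal L_n(\theta')}\,d\theta'}{\int_{\Theta_0}\sqrt{\mathcal L_n(\theta')}\,d\theta'},\qquad \hat I_n=\sum_{k=0}^{n-1}I_{\hat\theta_n}(Y_k).
\]
Neither statistic involves $r_n$. The device of taking the square root of the likelihood is that of \citet{WH}.

\begin{thm}\label{thm:est}
Let $\theta$ be an interior point of $\Theta_0$. If $T_n\to\infty$ or $x_0=0$, then
\[
r_n(\hat\theta_n-\theta)=J_n^{-1}M_n+o_\Pr(1)\weak J^{-1/2}\mathcal N,\qquad \hat I_n^{1/2}(\hat\theta_n-\theta)\weak\mathcal N .
\]
For a fixed horizon and any $x_0$, the same holds conditionally on $\{\det J>0\}$, and the convergence is stable.
\end{thm}

\noindent\textbf{Statistical implications.}
Suppose that $T_n\to\infty$ or $x_0=0$. The minimax theorem for LAMN families (\citealp{Jeg}; \citealp[Chapter~6]{LY}) and Theorem~\ref{thm:LAMN} give, for all estimators $\tilde\theta_n$ and every bounded, continuous, symmetric bowl-shaped loss $w$,
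\[
\lim_{c\to\infty}\liminf_{n\to\infty}\sup_{|\theta'-\theta|\le c/r_n}\E^{\theta'}w\big(r_n(\tilde\theta_n-\theta')\big)\ge\E\,w(J^{-1/2}\mathcal N).
\]
By Theorem~\ref{thm:est} and Le Cam's third lemma, $\hat\theta_n$ attains this bound. Moreover,
\[
\{\theta':(\hat\theta_n-\theta')^\top\hat I_n(\hat\theta_n-\theta')\le2\log(1/\eta)\}
\]
is an asymptotic $(1-\eta)$-confidence ellipse in all three regimes. For a fixed horizon, Theorem~\ref{thm:est} survives an absolutely continuous change of the law of the path. A bounded drift introduced by Girsanov's theorem may therefore be present and ignored.

We do not give a closed form for $p_\theta$, so computing $\hat\theta_n$ requires a numerical solution of the heat equation. For a fixed horizon, we make no claim about $\hat\theta_n$ on $\{\det J=0\}$.

\section{Preview of the proofs of Theorems~\ref{thm:LAMN} and~\ref{thm:est}}\label{sec:preview}

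From now on $\theta\in\Theta$ is fixed. Let $d(z)$ be the distance from $z$ to $\partial S$, let $S_N=S\cap\{|z|\le N\}$, and let $\tau_N$ be the exit time from $S_N$. Constants $C$ may change from line to line.

\medskip
\noindent\textbf{Step I: regularity of one transition.} The central estimate is the following.

\begin{proposition}\label{prop:holo}
The process has transition densities $p_t^{\theta'}(x,\cdot)$, $\theta'\in\Theta$, which are positive almost everywhere and continuous in $x\in S$ as elements of $L^1(S)$. There is a polydisc $U\subset\C^2$ around $\theta$ to which all the maps $\theta'\mapsto p_t^{\theta'}(x,\cdot)\in L^1(S)$ extend holomorphically, and
\[
\sup_{\theta'\in U,\ x\in S,\ t>0}\big\{\|p_t^{\theta'}(x,\cdot)\|_1+t\|\partial_tp_t^{\theta'}(x,\cdot)\|_1\big\}<\infty .
\]
\end{proposition}

For a nonnegative function, the gradient of the square root is controlled by the first two derivatives of the function itself. Hence Proposition~\ref{prop:holo} yields differentiability in quadratic mean, with no quantitative lower bound on the density. Write $\cH(\theta',\theta'';x)=\int(\sqrt{p_{\theta''}}-\sqrt{p_{\theta'}})^2(x,y)\,dy$.

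\begin{proposition}\label{prop:dqm}
\begin{itemize}
\item[(a)] For real $\theta'$ near $\theta$, $|I_{\theta'}(x)|\le Ce^{-2d(x)}$.
\item[(b)] As $\theta',\theta''\to\theta$ and $c\to\infty$, uniformly in $x$,
\begin{align*}
\int\Big(\sqrt{p_{\theta''}}-\sqrt{p_{\theta'}}-\tfrac12(\theta''-\theta')^\top s_{\theta'}\sqrt{p_{\theta'}}\Big)^2(x,y)\,dy&=o(1)|\theta''-\theta'|^2e^{-d(x)},\\
|I_{\theta'}(x)-I_\theta(x)|+\int\big(|s_{\theta'}|^2\1_{\{|s_{\theta'}|>c\}}p_{\theta'}\big)(x,y)\,dy&=o(1)e^{-d(x)}.
\end{align*}
\item[(c)] As $a\to\infty$, the $(j,j)$ entry of $I_\theta(ae_j+b\nu_j)$ tends to $\iota(\theta_j,b)>0$ and the other entries tend to zero, locally uniformly in $b\ge0$.
\item[(d)] There are $c_0,a_0>0$ such that every $\theta'\in\Theta_0$ has an index $j$ for which $\cH(\theta,\theta';\cdot)\ge c_0|\theta'-\theta|^2$ on the strip $\Sigma_j=\{ae_j+b\nu_j:a\ge a_0,\ 0\le b\le1\}$.
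\end{itemize}
\end{proposition}

\noindent\textbf{Step II: a law of large numbers for the boundary layer.} Call a Borel function $f$ on $S$ a \emph{layer function} if $|f|\le Ce^{-d}$ and, for $j=1,2$, $f(ae_j+b\nu_j)$ converges as $a\to\infty$ to a limit $f_j(b)$, locally uniformly in $b\ge0$. Examples are $e^{-d}$, $\1_{\Sigma_j}$ and the entries of $I_\theta$. With $\bar f_j=\int_0^\infty f_j(b)db$, put
\[
A_n(f)=\frac1{r_n^2}\sum_{k=0}^{n-1}f(Y_k),\qquad
A(f)=\begin{cases}2\bar f_1L_1^1+2\bar f_2L_1^2,&\alpha<1,\\ c(f)\,\ell_1,&\alpha\ge1.\end{cases}
\]
Here $c(f)=(\bar f_1\cos\theta_1+\bar f_2\cos\theta_2)/\xi$ if $\alpha=1$, and $c(f)=\frac2{\alpha\xi}\int_Sfh$ if $\alpha>1$. Thus $J_n=A_n(I_\theta)$ and $J=A(I_\theta)$.

\begin{proposition}\label{prop:lln}
\begin{itemize}
\item[(a)] If $\theta'_n=\theta+O(1/r_n)$, then $\E^{\theta'_n}A_n(e^{-d})=O(1)$, uniformly in the starting point.
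\item[(b)] Under $\Pr^\theta_{x_0}$, $(Z^n,A_n(f))\weak(Z,A(f))$ jointly for finitely many layer functions $f$, and the limits are finite. For a fixed horizon the convergence holds in probability.
\end{itemize}
\end{proposition}

\noindent\textbf{Step III: from one transition to the experiment.} Propositions~\ref{prop:dqm} and~\ref{prop:lln} give the quadratic expansion of the log-likelihood. A local change of $\theta$ does not alter the macroscopic path, and this identifies the limit of $M_n$. The lower bound in Proposition~\ref{prop:dqm}(d) controls the tails of the integrals that define $\hat\theta_n$.

\section{Details on Step I}\label{sec:I}

Put $\kappa=\pi/\xi$. Since $|\theta_1+\theta_2|<\pi$, we have $|\alpha|<\kappa$. We can therefore fix $\beta$ with
\[
\max(\alpha,0)<\beta<\min(2,\alpha+\kappa),\qquad\text{and }\beta<1\text{ if }\alpha<1.
\]
Primed symbols such as $\alpha'$ refer to $\theta'\in U$. We take $U$ so small that these inequalities hold uniformly with $\Re\alpha'$ in place of $\alpha$ in the first chain, and we shrink it further when needed.

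We work in a weighted space in the manner of \citet{Kon}. Let $\cE$ be the Banach space of functions $u\in C(S)\cap C^1(S\setminus\{0\})$ with
\[
\|u\|_\cE=\|u\|_\infty+\sup_{z\ne0}(1\wedge|z|)^{1-\beta}|\nabla u(z)|+\|\Delta u\|_\infty<\infty,
\]
where $\Delta u$ is the distributional Laplacian in the interior. Let $\cD_{\theta'}$ be the closed subspace on which $v_j'\cdot\nabla u=0$ on $F_j$ for $j=1,2$. A function is \emph{locally} in $\cD_{\theta'}$ if it has these properties with the bounds required only on each $S_N$.

\subsection{A Green operator}

Complex analysis is a classical tool for planar oblique reflection; see \citet{Rogers} and \citet{BM}. In the coordinate $w=\log z=s+i\phi$ the wedge is the strip $0\le\phi\le\xi$. For real $u$ put
\[
G_u=e^{i\theta_1-\alpha w}(\partial_s-i\partial_\phi)u .
\]
Since $\theta_1-\alpha\xi=-\theta_2$, the boundary conditions say that $G_u$ is real on both edges of the strip. With $\bar\partial=(\partial_s+i\partial_\phi)/2$, the equation $\frac12\Delta u=g$ becomes
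\begin{equation}\label{eq:dbar}
\bar\partial G_u=e^{i\theta_1-\alpha w}e^{2s}g .
\end{equation}
Let $m(\varrho)=1+\log_+(1/|\log\varrho|)$. Note that $\int_0^\delta m(r/\rho)\,d\rho\le C\delta$ for all $r,\delta>0$.

\begin{lemma}\label{lem:green}
For $\theta'\in U$ there is a linear operator $\Gamma_{\theta'}$ on bounded functions $g$ of bounded support such that $u=\Gamma_{\theta'}g$ is locally in $\cD_{\theta'}$, $u(0)=0$ and $\frac12\Delta u=g$. It has the following properties.
\begin{itemize}
\item[(a)] As an operator from $L^\infty(S_N)$ to functions on $S_N$ with norm $\sup|z|^{1-\beta}|\nabla u|$, it is compact and depends holomorphically on $\theta'$.
\item[(b)] If $u\in\cD_\theta$ has bounded support, then $u=u(0)+\Gamma_\theta(\frac12\Delta u)$.
\item[(c)] For real $\theta'\in U$ and $\varrho=|z|/|\zeta|$, its kernel satisfies $|\Gamma_{\theta'}(z,\zeta)|\le C(\varrho^\beta+m(\varrho))$. If $\alpha>0$, then also
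\[
\Big|\Gamma_{\theta'}(z,\zeta)-\frac2{\alpha'\xi}\Phi'(z)h'(\zeta)\1_{\{\varrho>1\}}\Big|\le Cm(\varrho).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We first take real angles, omit the primes, and let $g$ be real. Put $k(w)=\kappa/(1-e^{-\kappa w})$, $\omega=\log\zeta$ and
\begin{equation}\label{eq:G}
G(w)=\frac1\pi\int_S\big\{k(w-\omega)e^{i\theta_1-\alpha\omega}+k(w-\bar\omega)e^{-i\theta_1-\alpha\bar\omega}\big\}g(\zeta)\,d\zeta .
\end{equation}
The function $k$ has period $2i\xi$, commutes with conjugation, and has simple poles with residue one at $2i\xi\mathbb Z$. The area elements satisfy $d\zeta=e^{2\Re\omega}d\omega$. Hence $G$ is continuous on the closed strip, is real on its edges, and solves \eqref{eq:dbar}. As $\bar\partial(e^{\alpha w-i\theta_1}G)$ is real, the form $\Re(e^{\alpha w-i\theta_1}G\,dw)$ is closed. Let $\Gamma g$ be its primitive that vanishes at $s=-\infty$. With $K(w)=e^{\alpha w}k(w)$, the kernel is
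\begin{equation}\label{eq:kernel}
\Gamma(z,\zeta)=\frac1\pi\Re\int_{-\infty}^0\big\{K(w+t-\omega)+e^{-2i\theta_1}K(w+t-\bar\omega)\big\}\,dt .
\end{equation}
For bounded imaginary part,
\begin{equation}\label{eq:K}
K(w)=O(e^{(\alpha+\kappa)\Re w})\ \text{ if }\Re w\le-1,\qquad K(w)=\kappa e^{\alpha w}+O(e^{(\alpha-\kappa)\Re w})\ \text{ if }\Re w\ge1.
\end{equation}
Neither $\bar\omega$ nor $\bar\omega+2i\xi$ is closer to $w$ than $\omega$ is. Therefore
\[
|K(w-\omega)|+|K(w-\bar\omega)|\le Ce^{\beta\Re(w-\omega)}(1+|w-\omega|^{-1}).
\]
Since $\beta<2$, integration gives $|\nabla\Gamma g(z)|\le C_N\|g\|_\infty|z|^{\beta-1}$ for $g\in L^\infty(S_N)$. In particular the primitive is well defined. The same bound holds with a slightly larger $\beta$. Away from the vertex the gradients are equicontinuous for $\|g\|_\infty\le1$, because the singularity of $K$ is integrable. Together these facts give compactness.

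The kernels of $(\partial_s\mp i\partial_\phi)\Gamma$ extend to entire functions of the angles, and the bounds above hold uniformly on $U$. This defines a holomorphic family $\Gamma_{\theta'}$. The equation and the boundary conditions persist by analytic continuation. This proves (a).

For (b), take $u$ real and let $v=u-u(0)-\Gamma(\frac12\Delta u)$. Then $G_v$ is holomorphic, is real on the edges, and is $O(e^{(\beta-\alpha)s})$ on the whole strip. By reflection it extends to an entire function of period $2i\xi$, that is, a Laurent series in $e^{\kappa w}$. All coefficients vanish because $0<\beta-\alpha<\kappa$. Hence $v=0$.

For (c), consider the part of \eqref{eq:kernel} where $|\Re(w+t-\omega)|\le1$. The poles integrate to complex logarithms, so this part is at most $C(1+\log_+|w-\omega|^{-1})\le Cm(\varrho)$. On the rest we use \eqref{eq:K}, which gives the first bound. If $\alpha>0$ and $\varrho>e$, both error terms in \eqref{eq:K} have bounded integrals. Up to $O(1)$, the main term contributes
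\[
\frac{\kappa}{\pi\alpha}\Re\big\{e^{\alpha w-i\theta_1}(e^{i\theta_1-\alpha\omega}+e^{-i\theta_1-\alpha\bar\omega})\big\}=\frac2{\alpha\xi}\Phi(z)h(\zeta).
\]
For $\varrho\le e$ all terms are $O(m(\varrho))$.
\end{proof}

\begin{lemma}\label{lem:dynkin}
Let $\theta'\in U$ be real and let $u$ be locally in $\cD_{\theta'}$. Under $\Pr_x^{\theta'}$, the process $u(X_t)-\frac12\int_0^t\Delta u(X_s)ds$, stopped at $\tau_N$, is a martingale. If $\alpha'>0$, then $\Phi'(X)$ is a local submartingale whose increasing part grows only at the vertex.
\end{lemma}

\begin{proof}
We omit the primes. By \eqref{eq:local}, $X$ spends zero time in Lebesgue null sets. Near any point other than the vertex we can shift $u$ inward and mollify it. The approximations converge in $C^1$, and their Laplacians converge boundedly almost everywhere. It\^o's formula therefore applies to $u$ away from the vertex, and the boundary terms vanish. This proves the claim if $u$ is constant near $0$. It also proves it if $\alpha\le0$; for $x=0$, start at time $t>0$ and let $t\downarrow0$.

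Let $\alpha>0$. The function $\Phi$ is harmonic, satisfies the boundary conditions, is comparable to $r^\alpha$, and has $|\nabla\Phi|=\alpha r^{\alpha-1}$. Choose a smooth convex $H$ that vanishes near $0$, has $H''>0$ on $[1,2]$, and has slope one near infinity. The functions $\eps^\alpha H(\Phi/\eps^\alpha)$ are constant near the vertex, are subharmonic, and tend uniformly to $\Phi$. This gives the statement on $\Phi(X)$. Applying the martingale property to them also gives
\[
\E_x\int_0^{t\wedge\tau_N}\1_{\{\eps^\alpha\le\Phi(X_s)\le2\eps^\alpha\}}\,ds\le C_N\eps^{2-\alpha}.
\]
Now let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The claim holds for $(u-u(0))\chi(\Phi/\eps^\alpha)$. The Laplacian of this function is $\chi(\Phi/\eps^\alpha)\Delta u$ plus a term of order $\eps^{\beta-2}$ supported in $\{\eps^\alpha\le\Phi\le2\eps^\alpha\}$. The expected contribution of that term is $O(\eps^{\beta-\alpha})$. Let $\eps\to0$.
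\end{proof}

\subsection{Changing the boundary condition}

We need cutoff functions that respect the boundary conditions. Near $F_j$ write $z=ae_j+b\nu_j$. Choose $N_0$ so large that the two strips $\{a\ge N_0,\ 0\le b\le3\}$ are disjoint and contained in $S$. Consider smooth functions $\chi$ of bounded support that are constant on $S_{N_0+3}$ and depend only on $a$ in each collar $\{a\ge N_0,\ 0\le b\le1\}$. Fix a smooth $k_0$ supported in $[0,1)$ with $k_0(0)=0$ and $k_0'(0)=1$. Define
\[
\chi^{\theta'}=\chi+k_0(b)\tan(\theta_j')\,\partial_a\chi
\]
in the collar of $F_j$, and $\chi^{\theta'}=\chi$ elsewhere. Then $\chi^{\theta'}\in\cD_{\theta'}$.

Choose such functions $\psi_0,\psi_1,\dots$ with sum one on $\{d\le1\}$. We arrange that the $\psi_i$ with $i\ge1$ are supported in the two strips and are integer translates, along the faces, of two fixed functions. Choose $\chi_i$ with the same structure and with $\chi_i=1$ near the support of $\psi_i$. Note that $\sum_i\psi_i^\theta=1$ on $\{d\le1\}$ as well.

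As a first consequence, uniformly for real $\theta'\in U$,
\begin{equation}\label{eq:exit}
\Pr_x^{\theta'}\Big(\sup_{s\le t}|X_s-x|>c\Big)\le Ct/c^2\qquad(x\in S,\ t,c>0).
\end{equation}
Indeed, each $x$ has a cutoff $\chi$ with $\chi(x)=1$, namely some $\chi_i^{\theta'}$ or an interior bump. Lemma~\ref{lem:dynkin} for $(1-\chi)^2$ gives \eqref{eq:exit} for one large $c$, and scaling gives it for all $c$.

Put $\Gamma_{\theta',0}=\Gamma_{\theta'}$. For $i\ge1$, let $\Gamma_{\theta',i}$ be the conjugate of $\Gamma_{\theta'}$ by the translation that carries $\psi_i$ to the first cutoff on its face. We use its values only on the support of $\chi_i$. For $u\in\cD_\theta$ and $u_i=\psi_i^\theta u$, Lemma~\ref{lem:green}(b) gives
\begin{equation}\label{eq:pieces}
u_i=u_i(0)+\Gamma_{\theta,i}(\tfrac12\Delta u_i),\qquad \|\Delta u_i\|_\infty\le C\|u\|_\cE .
\end{equation}
Define
\begin{equation}\label{eq:Psi}
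\Psi_{\theta'}u=\Big(1-\sum_i\psi_i^\theta\Big)u+\sum_i\chi_i^{\theta'}\big\{u_i(0)+\Gamma_{\theta',i}(\tfrac12\Delta u_i)\big\}.
\end{equation}
The first term vanishes near the boundary. The other terms have bounded overlap and, up to translation, are of only three kinds. By Lemma~\ref{lem:green}(a), $\Psi_{\theta'}:\cD_\theta\to\cE$ is thus a holomorphic family of bounded operators. It maps into $\cD_{\theta'}$, and $\Psi_\theta u=u$ by \eqref{eq:pieces}.

\begin{lemma}\label{lem:resolvent}
If $|\lambda|=1$ and $\Re\lambda\ge0$, then $\lambda-\frac12\Delta:\cD_\theta\to L^\infty(S)$ is an isomorphism.
\end{lemma}

\begin{proof}
\emph{An a priori bound.} By \eqref{eq:pieces}, the compactness in Lemma~\ref{lem:green}(a) and Ehrling's lemma, the weighted gradient norm of $u_i$ is at most $\eps\|u\|_\cE+C_\eps\|u\|_\infty$, uniformly in $i$. On $\{d\ge1\}$ we use the interior gradient estimate for Poisson's equation. Taking $\eps$ small gives
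\begin{equation}\label{eq:apriori}
\|u\|_\cE\le C(\|u\|_\infty+\|\Delta u\|_\infty),\qquad u\in\cD_\theta .
\end{equation}
For the same reasons, a bounded sequence in $\cD_\theta$ has a subsequence that converges in $C^1_{\rm loc}(S\setminus\{0\})$ to an element of $\cD_\theta$.

\emph{Existence for $\lambda=1$.} Let $f$ be real and bounded. We seek $(c,g)\in\R\times L^\infty(S_N)$ such that $u=c+\Gamma_\theta g$ satisfies
\begin{equation}\label{eq:fredholm}
\int gh=0,\qquad g=u-f\ \text{ on }S_N .
\end{equation}
The operator behind this linear system is the identity plus a compact operator. Consider any solution. By \eqref{eq:G}, as $s\to\infty$,
\[
G_u=\frac2\xi\int gh+O(e^{-\kappa s})=O(e^{-\kappa s}).
\]
Since $\alpha<\kappa$, it follows that $u\in\cD_\theta$. Also $G_u\to0$ as $s\to-\infty$.

Let $H$ be smooth and convex, zero on $[-\|f\|_\infty,\|f\|_\infty]$, with $H''>0$ elsewhere. Then $G_{H(u)}=H'(u)G_u$ is real on the edges and vanishes at both ends of the strip. We integrate the real part of \eqref{eq:dbar} for $H(u)$ over the strip. As $\Re e^{i\theta_1-\alpha w}=h$, this gives
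\[
0=\int_Sh\,\Delta H(u)=\int_Sh\,\big\{H''(u)|\nabla u|^2+2H'(u)(u-f)\1_{S_N}\big\}.
\]
Both terms are nonnegative. Hence $H'(u)$ is constant, and the constant is zero. That is, $\|u\|_\infty\le\|f\|_\infty$. In particular the homogeneous system has only the zero solution, so \eqref{eq:fredholm} is solvable by the Fredholm alternative. Letting $N\to\infty$ and using \eqref{eq:apriori}, we obtain $u\in\cD_\theta$ with $u-\frac12\Delta u=f$.

\emph{The case $\Re\lambda>0$.} Let $P_t$ and $R_\lambda$ be the semigroup and the resolvent of $X$. Lemma~\ref{lem:dynkin} gives $u=R_\lambda(\lambda-\frac12\Delta)u$ for $u\in\cD_\theta$. In particular $R_1$ maps $L^\infty$ onto $\cD_\theta$. By the resolvent equation, $R_\lambda$ is the inverse of $\lambda-\frac12\Delta$.

\emph{The case $\lambda=\pm i$.} It suffices to bound $\|R_{\eps\pm i}\|$ on $L^\infty$ as $\eps\downarrow0$. We follow the idea behind the analyticity criterion of \citet{Beurling}. Let $\sigma$ be the hitting time of $\{d\ge1\}$. The function $R_1\1_{\{d\ge1\}}$ is continuous and positive. By \eqref{eq:local} it is bounded below far from the vertex as well. Hence $\inf_x\Pr_x(\sigma\le t_0)>0$ for some $t_0$. From a point $z$ with $d(z)\ge1$, all the laws of $X_t$, $1\le t\le2t_0+2$, dominate a fixed multiple of Lebesgue measure on the disc of radius $1/2$ around $z$. The strong Markov property gives $\|P_{2t}-P_t\|<2$ on bounded Borel functions for $t=t_0+1$. By scaling, this holds for $t=\pi$.

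Let $\lambda=\eps\pm i$ and $Q=e^{-\lambda\pi}P_\pi=-e^{-\eps\pi}P_\pi$. Then $\|(Q+Q^2)/2\|$ stays below a constant less than one as $\eps\downarrow0$. The bound follows from
\[
R_\lambda=(1-Q)^{-1}\int_0^\pi e^{-\lambda t}P_t\,dt,\qquad (1-Q)^{-1}=\Big(1+\frac Q2\Big)\Big(1-\frac{Q+Q^2}2\Big)^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holo}]
The operator $B_{\theta',\lambda}=(\lambda-\frac12\Delta)\Psi_{\theta'}:\cD_\theta\to L^\infty$ is holomorphic in $(\theta',\lambda)$. By Lemma~\ref{lem:resolvent} and compactness of the half circle, it has a uniformly bounded inverse for $\theta'\in U$ and
\[
\lambda\in O=\{||\lambda|-1|<\eps,\ |\arg\lambda|<\pi/2+\eps\},
\]
provided $U$ and $\eps$ are small. Put $R_\lambda^{\theta'}=\Psi_{\theta'}B_{\theta',\lambda}^{-1}:L^\infty\to\cD_{\theta'}$. For real $\theta'$ and $\lambda$ this is the resolvent of the process, by Lemma~\ref{lem:dynkin}. Extend it to the sector $|\arg\lambda|<\pi/2+\eps$ by
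\[
R^{\theta'}_{c\lambda}f(x)=c^{-1}R_\lambda^{\theta'}[f(\cdot/\sqrt c)](\sqrt c\,x),\qquad c>0 .
\]
The definitions agree on overlaps: they do so for real arguments by scaling, and hence everywhere by the identity theorem.

On $C_0(S)$, the functional $f\mapsto R_\lambda^{\theta'}f(x)$ is a complex measure $R_\lambda^{\theta'}(x,\cdot)$ of total variation at most $C/|\lambda|$. In that norm it is holomorphic in $(\theta',\lambda)$. It is also continuous in $x$, because $R_\lambda^{\theta'}$ is bounded into $\cE$. For real arguments it lies in the closed subspace $L^1(S)$, so it does for all arguments.

Let $\mathcal C_t$ consist of the rays $\arg\lambda=\pm(\pi+\eps)/2$, $|\lambda|\ge1/t$, joined by the arc $|\lambda|=1/t$ through the right half-plane. Put
\[
p_t^{\theta'}(x,\cdot)=\frac1{2\pi i}\int_{\mathcal C_t}e^{\lambda t}R_\lambda^{\theta'}(x,\cdot)\,d\lambda .
\]
For real $\theta'$ this is the density of $X_t$, by Laplace inversion and the continuity of $t\mapsto P_tf(x)$ for $f\in C_0(S)$. Holomorphy, the two bounds and continuity in $x$ follow from the formula. Finally, $X_{t/2}$ is almost surely an interior point, and Brownian motion killed on $\partial S$ has a positive density. This gives positivity.
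\end{proof}

\subsection{Proof of Proposition~\ref{prop:dqm}}

(a) Let $\tau$ be the hitting time of $\partial S$. The law of $(\tau,X_\tau)$ does not depend on the angles, and $\Pr_x(\tau<1)\le Ce^{-2d(x)}$. We have
\[
p_{\theta'}(x,\cdot)-p_\theta(x,\cdot)=\E_x\big[(p_{1-\tau}^{\theta'}-p_{1-\tau}^\theta)(X_\tau,\cdot);\ \tau<1\big]
\]
for real $\theta'$, and hence on $U$. The $L^1$ norm of this difference is thus at most $Ce^{-2d(x)}$. Expand $p_{\theta'}(x,y)=\sum_kc_k(x,y)(\theta'-\theta)^k$ over multi-indices $k$. Let $U$ have radius $2\eps$, and put
\[
D_x(y)=\sum_{k\ne0}|c_k(x,y)|\eps^{|k|}.
\]
Cauchy's estimates give $\|D_x\|_1\le Ce^{-2d(x)}$. For almost every $y$, the series is nonnegative on the real ball $|\theta'-\theta|\le\eps/2$, and its first two derivatives there are bounded by $CD_x(y)$. Move from $\theta'$ against the gradient by a small multiple of $|\nabla p_{\theta'}|/D_x$. Taylor's formula and nonnegativity then give a local form of the inequality of \citet{Glaeser}:
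\begin{equation}\label{eq:glaeser}
|\varphi_{\theta'}(x,y)|^2\le CD_x(y)\quad\text{for }|\theta'-\theta|\le\eps/4,\qquad\text{where }\varphi_{\theta'}=\nabla p_{\theta'}/\sqrt{p_{\theta'}}
\end{equation}
and $0/0=0$. Integration proves (a).

(b) Let $(x_m)$ be a sequence with $d(x_m)$ bounded. Along a subsequence, either $x_m\to x\in S$, or $x_m=a_me_j+b_m\nu_j$ with $a_m\to\infty$ and $b_m\to b$. In the second case we use the tangential and normal coordinates of $F_j$, centred at $a_me_j$. Extend all densities by zero to the plane. Then $p_{\theta'}(x_m,\cdot)\to\bar p_{\theta'}$ in $L^1$ for real $\theta'$. In the first case $\bar p_{\theta'}=p_{\theta'}(x,\cdot)$, by Proposition~\ref{prop:holo}. In the second $\bar p_{\theta'}=q_{\theta_j'}(b;\cdot)$, since the process agrees with \eqref{eq:local} until it leaves a ball whose radius tends to infinity. In that case the convergence is uniform for $\theta'$ in compact subsets of $\Theta$. We claim that
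\begin{equation}\label{eq:L2}
\varphi_{\theta'_m}(x_m,\cdot)\longrightarrow\bar\varphi=\nabla\bar p_\theta/\sqrt{\bar p_\theta}\quad\text{in }L^2\qquad\text{whenever }\theta'_m\to\theta .
\end{equation}
By Vitali's theorem, $c_k(x_m,\cdot)$ converges in $L^1$ to the Taylor coefficient $\bar c_k$ of $\bar p$. Hence $\sum_k|c_k(x_m,\cdot)-\bar c_k|\eps^{|k|}\to0$ in $L^1$, and almost everywhere along a further subsequence. Thus \eqref{eq:L2} holds pointwise where $\bar p_\theta>0$, which is almost everywhere on the limiting wedge or half-plane. Outside that domain $D_{x_m}\to0$, so it holds there too, by \eqref{eq:glaeser}. As $D_{x_m}$ converges in $L^1$, dominated convergence gives \eqref{eq:L2}.

By (a), \eqref{eq:L2} and a subsequence argument, as $\theta'\to\theta$ and $c\to\infty$,
\[
\sup_x\|\varphi_{\theta'}(x,\cdot)-\varphi_\theta(x,\cdot)\|_2\to0,\qquad \sup_x\int\big(|\varphi_{\theta'}|^2\1_{\{|s_{\theta'}|>c\}}\big)(x,y)\,dy\to0 .
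\]
For the second limit we used that the scores have a finite limit wherever $\bar p_\theta>0$. By \eqref{eq:glaeser}, $\sqrt{p_{\theta'}}(x,y)$ is Lipschitz in $\theta'$, with derivative $\varphi_{\theta'}/2$ where it is positive. Integrating along the segment from $\theta'$ to $\theta''$ proves (b) with $o(1)$ in place of $o(1)e^{-d}$. By (a), the same estimates hold with $Ce^{-2d}$ in that place. The geometric mean of the two bounds gives (b).

(c) The convergence follows from \eqref{eq:L2}. Under $q_\vartheta(b;\cdot)$ the tangential coordinate has mean $-\tan\vartheta\,\E L_1^j$, where $\E L_1^j>0$ does not depend on $\vartheta$. This mean has nonzero derivative in $\vartheta$, so $\iota(\vartheta,b)>0$.

(d) Choose $j$ with $|\theta_j'-\theta_j|^2\ge|\theta'-\theta|^2/2$. If the claim fails, there are $\theta'_m\to\theta^*$ in $\Theta_0$ with the same $j$, and $x_m=a_me_j+b_m\nu_j$ with $a_m\to\infty$ and $b_m\to b\le1$, such that
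\[
\cH(\theta,\theta'_m;x_m)/|\theta'_m-\theta|^2\to0 .
\]
If $\theta^*=\theta$, then (b) and (c) bound the lower limit of this ratio below by $\iota(\theta_j,b)/8$. If $\theta^*\ne\theta$, the numerator converges to the squared Hellinger distance between $q_{\theta_j}(b;\cdot)$ and $q_{\theta_j^*}(b;\cdot)$. This is positive because the means differ. Both cases give a contradiction.\qed

\section{Details on Step II}\label{sec:II}

We have $d(\rho e^{i\phi})=\rho\sin\min(\phi,\xi-\phi,\pi/2)$. Hence
\begin{equation}\label{eq:arc}
\int_0^\xi e^{-d(\rho e^{i\phi})}\rho\,d\phi\le C(1\wedge\rho).
\end{equation}
In particular, $\int_S|f|h<\infty$ for every layer function if $1<\alpha<2$.

\begin{lemma}\label{lem:occupation}
Let $\theta'=\theta+O(1/r_n)$ and $|f|\le Ce^{-d}$. Put $D_k=f(X_k)-\int_k^{k+1}f(X_t)dt$. Uniformly in $x$,
\[
\E_x^{\theta'}\Big[\int_0^ne^{-d(X_t)}dt+\sum_{k<n}e^{-d(X_k)}\Big]=O(r_n^2),\qquad \E_x^{\theta'}\Big(\sum_{k<n}D_k\Big)^2=O(r_n^2\log n).
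\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first time at which $|X_t-X_0|>c_1\sqrt n$. By \eqref{eq:exit}, we can fix $c_1$ such that $\Pr_x^{\theta'}(\tau<n)\le1/2$ for all $x$. The strong Markov property gives
\[
\sup_x\E_x^{\theta'}\int_0^ne^{-d(X_t)}dt\le2\sup_x\E_x^{\theta'}\int_0^{n\wedge\tau}e^{-d(X_t)}dt .
\]
Let $c_2$ be large and suppose that $|x|>c_2\sqrt n$. Up to time $\tau$, either $d(X)\ge\sqrt n$, or $d(X)$ is a one-dimensional reflected Brownian motion. The last expectation is then $O(\sqrt n)$.

If $|x|\le c_2\sqrt n$, put $N=(c_1+c_2)\sqrt n$ and apply Lemma~\ref{lem:dynkin} to $\Gamma_{\theta'}(e^{-d}\1_{S_N})$. By Lemma~\ref{lem:green}(c) and \eqref{eq:arc}, the expectation is at most
\[
C\sup_{r\le N}\int_0^N\big\{(N/\rho)^{\beta'}+m(r/\rho)\big\}(1\wedge\rho)\,d\rho ,
\]
where $\beta'=\beta<1$ if $\alpha<1$, and $\beta'=\alpha'$ otherwise. Since $N^{|\alpha'-\alpha|}$ is bounded, this is $O(N)$, $O(N\log N)$ or $O(N^\alpha)$ in the three regimes. In each case it is $O(r_n^2)$.

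Let $(\cF_t)$ be the filtration of $X$. The bound on $\partial_tp_t$ in Proposition~\ref{prop:holo} gives
\[
|\E[D_k\mid\cF_j]|\le C/(1+k-j),\qquad j\le k.
\]
Taking $j=0$ and $f=e^{-d}$ shows that the expected sum differs from the expected integral by $O(\log n)$. Since $D_j$ is bounded and $\cF_{j+1}$-measurable, we also get
\[
\E\Big(\sum_{k<n}D_k\Big)^2\le C\log n\sum_{j<n}\E|D_j|=O(r_n^2\log n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lln}]
Part (a) is contained in Lemma~\ref{lem:occupation}. For (b), first let $Z$ have a fixed starting point and $Y_k=\sqrt nZ_{k/n}$. Put $f_n=nr_n^{-2}f(\sqrt n\,\cdot)$. By Lemma~\ref{lem:occupation}, for each $t\in(0,1]$,
\[
\frac1{r_n^2}\sum_{k<nt}f(Y_k)=\int_0^tf_n(Z_s)\,ds+o_\Pr(1),\qquad \E\int_0^1|f_n|(Z_s)\,ds\le C .
\]
We show that the integral converges in probability to $A(f)$, with the local times taken at time $t$. It suffices to do so for the path stopped at $\tau_N$. By \eqref{eq:arc}, the integral of $|f_n|$ over any circular arc around the vertex is at most $C\sqrt n/r_n^2$.

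\emph{The case $\alpha<1$.} Let $\chi$ be continuous with values in $[0,1]$, equal to $0$ on $S_\delta$ and to $1$ outside $S_{2\delta}$. Outside $S_\delta$ and near $F_j$, we have, uniformly,
\[
f_n(ae_j+b\nu_j)=\sqrt nf_j(\sqrt nb)+o(1)\sqrt ne^{-\sqrt nb/2}.
\]
Away from the boundary, $f_n\to0$ uniformly. By \eqref{eq:local}, the normal coordinate is locally a reflected Brownian motion, whose occupation density tends to $2L^j$ at the level $0$. The occupation times formula, applied on finitely many time intervals, gives
\[
\int_0^t(\chi f_n)(Z_s)\,ds\longrightarrow2\sum_j\bar f_j\int_0^t\chi(Z_s)\,dL_s^j\qquad\text{almost surely}.
\]
For $f=e^{-d}$, Fatou's lemma and $\delta\downarrow0$ show that $\E L_1^j<\infty$. By Lemmas~\ref{lem:dynkin} and~\ref{lem:green}(c), the omitted part has expected absolute value at most
\[
2\sup_{S_N}\big|\Gamma_\theta(|f_n|\1_{S_{2\delta}})\big|\le C\int_0^{2\delta}(N/\rho)^\beta d\rho+C\delta\le C_N\delta^{1-\beta}.
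\]
Letting $\delta\downarrow0$ proves the convergence.

\emph{The case $\alpha\ge1$.} By Lemma~\ref{lem:green}(c), uniformly for $z\in S_N$,
\[
\Gamma_\theta(f_n\1_{S_N})(z)=\frac{2\Phi(z)}{\alpha\xi}\,\frac{n^{\alpha/2}}{r_n^2}\int_{S_{\sqrt n|z|}}fh+O\Big(\frac{\sqrt n}{r_n^2}\Big).
\]
The error tends to zero. If $\alpha>1$, then $r_n^2=n^{\alpha/2}$ and the integral tends to $\int_Sfh$. If $\alpha=1$, then $h(ae_j+b\nu_j)\sim a^{-1}\cos\theta_j$ as $a\to\infty$, so that
\[
\int_{S_R}fh=(\bar f_1\cos\theta_1+\bar f_2\cos\theta_2+o(1))\log R\qquad(R\to\infty).
\]
In both cases the coefficient of $\Phi(z)$ is bounded on $S_N$, and tends to $c(f)$ uniformly away from the vertex. Since $\Phi(0)=0$, the function $V_n=\Gamma_\theta(f_n\1_{S_N})-c(f)\Phi$ satisfies $\eps_n=\sup_{S_N}|V_n|\to0$.

Put $B_t=\int_0^{t\wedge\tau_N}f_n(Z_s)ds-c(f)\ell_{t\wedge\tau_N}$. By Lemma~\ref{lem:dynkin}, $V_n(Z_{t\wedge\tau_N})-B_t$ is a martingale. Hence $|\E[B_t-B_s\mid\cF_s]|\le2\eps_n$ for $s\le t$. The total variation of $B$ on $[0,1]$ has expectation bounded in $n$. It is square integrable, because $\Phi(Z_{t\wedge\tau_N})$ is a bounded submartingale. Therefore
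\[
\E B_t^2=2\,\E\int_0^t(B_t-B_s)\,dB_s\le4\eps_n\,\E\int_0^t|dB_s|\longrightarrow0 .
\]

\emph{A growing horizon.} Now $Z^n$ starts at $x_n=x_0/\sqrt{T_n}\to0$, and $Z$ starts at $0$. For $\delta>0$, Proposition~\ref{prop:holo} gives $\|p_\delta^\theta(x_n,\cdot)-p_\delta^\theta(0,\cdot)\|_1\to0$. We can therefore couple $Z^n$ and $Z$ so that they agree on $[\delta,1]$ with probability tending to one. For either process, Lemma~\ref{lem:occupation} bounds the expected contribution of the indices $k<\delta n$ to $A_n(|f|)$ by
\[
Cr_{\lceil\delta n\rceil}^2/r_n^2\le C\sqrt\delta+o(1).
\]
On $[0,\delta]$ both paths stay near $0$ with high probability, by \eqref{eq:exit}. Letting $\delta\downarrow0$ transfers the result from $Z$ to $Z^n$.
\end{proof}

\section{Details on Step III}\label{sec:III}

The next lemma is Le Cam's expansion in its martingale form; compare \citet{Jeg} and \citet{Swensen}. Write $M_n(\theta')$ and $J_n(\theta')$ for $M_n$ and $J_n$ formed with $s_{\theta'}$ and $I_{\theta'}$, keeping the normalization $r_n$.

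\begin{lemma}\label{lem:laq}
Let $\theta_n',\theta_n''=\theta+O(1/r_n)$ and $u_n=r_n(\theta_n''-\theta_n')$. Under $\Pr^{\theta_n'}_{x_0}$, the sequences $M_n(\theta_n')$ and $J_n(\theta_n')$ are tight, and
\[
\log\frac{\mathcal L_n(\theta_n'')}{\mathcal L_n(\theta_n')}=u_n^\top M_n(\theta_n')-\frac12u_n^\top J_n(\theta_n')u_n+o_\Pr(1).
\]
\end{lemma}

\begin{proof}
The scores are martingale differences, because $\int\nabla p_{\theta'}(x,y)dy=0$. Tightness follows from Propositions~\ref{prop:dqm}(a) and~\ref{prop:lln}(a). Let $\E_{k-1}$ denote expectation given $Y_0,\dots,Y_{k-1}$, and put
\[
W_k=\sqrt{p_{\theta_n''}/p_{\theta_n'}}(Y_{k-1},Y_k)-1,\qquad V_k=\frac{u_n^\top s_{\theta_n'}(Y_{k-1},Y_k)}{2r_n}.
\]
By Propositions~\ref{prop:dqm}(b) and~\ref{prop:lln}(a), for every $\eps>0$,
\[
\sum_k\E(W_k-V_k)^2\to0,\qquad\sum_k\E V_k^2\1_{\{|V_k|>\eps\}}\to0 .
\]
It follows that $\max_k|W_k|=o_\Pr(1)$. It also follows that $\sum W_k^2$ and $\sum\E_{k-1}W_k^2$ both differ by $o_\Pr(1)$ from $\sum\E_{k-1}V_k^2=\frac14u_n^\top J_n(\theta_n')u_n$. Since $\E_{k-1}W_k=-\frac12\E_{k-1}W_k^2$, orthogonality of martingale differences gives
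\[
\sum W_k=\sum V_k-\frac18u_n^\top J_n(\theta_n')u_n+o_\Pr(1).
\]
Insert these relations into $2\sum\log(1+W_k)=2\sum W_k-\sum W_k^2+o_\Pr(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LAMN}]
The expansion is Lemma~\ref{lem:laq} with $\theta_n'=\theta$, and $(Z^n,J_n)\weak(Z,J)$ by Proposition~\ref{prop:lln}(b). Let $(Z,M,J)$ be a subsequential limit of $(Z^n,M_n,J_n)$.

Fix $u$ and put $\Lambda_n(u)=\mathcal L_n(\theta+u/r_n)/\mathcal L_n(\theta)$. Lemma~\ref{lem:laq} with the two parameters exchanged shows that $\Lambda_n(u)$ is tight under $\theta+u/r_n$. Equivalently, it is uniformly integrable under $\theta$. Let $F$ be a bounded continuous function of the values of the path at finitely many times. Let $F_n$ be the same function of $Z^n$, with the times rounded down to multiples of $1/n$. By Proposition~\ref{prop:holo} and Cauchy's estimate, $\|p_t^{\theta'}(x,\cdot)-p_t^\theta(x,\cdot)\|_1\le C|\theta'-\theta|$ for all $t$ and $x$. Hence
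\[
\E^\theta[\Lambda_n(u)F_n]=\E^{\theta+u/r_n}F_n=\E^\theta F_n+O(1/r_n).
\]
In the limit, $\E[\exp(u^\top M-\frac12u^\top Ju)F(Z)]=\E F(Z)$. Since $J$ is a function of $Z$, we obtain
\[
\E[e^{u^\top M}\mid Z]=e^{u^\top Ju/2}\qquad\text{for all }u\in\R^2 .
\]
Thus $M$ is centred normal with covariance $J$, given $Z$.

It remains to decide when $J$ is positive definite. By Proposition~\ref{prop:dqm}(a) and (c), $0<\bar\iota<\infty$. For $\alpha>1$, part (c) on both faces shows that $\int I_\theta h$ is positive definite. By \eqref{eq:local}, $L^j$ becomes positive as soon as $F_j$ is hit. Now start the process at the vertex. The event that $F_j$ is hit before time $t$ has positive probability. If $\alpha>0$, so does $\{\ell_t>0\}$, since otherwise $\Phi(Z)$ would be a nonnegative local martingale started at zero. By scaling, these probabilities do not depend on $t$. By Blumenthal's zero--one law, they equal one. The strong Markov property gives the claim for other starting points.
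\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
The argument follows the treatment of Bayes estimators by \citet{IH}. Put $\Lambda_n(u)=0$ if $\theta+u/r_n\notin\Theta_0$. Then
\[
r_n(\hat\theta_n-\theta)=\frac{\int u\,\Lambda_n(u)^{1/2}du}{\int\Lambda_n(u)^{1/2}du}.
\]
Let $\Omega_0=\{\det J>0\}$ for a fixed horizon, and let $\Omega_0$ be the whole space otherwise. Let $\Omega_{n,\eta}$ be the event that $|M_n|\le1/\eta$, the eigenvalues of $J_n$ lie in $[\eta,1/\eta]$, and $A_n(\1_{\Sigma_j})\ge\eta$ for $j=1,2$. Both limits $A(\1_{\Sigma_j})$ are positive when $\det J>0$. Hence
\[
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\Pr(\Omega_0\setminus\Omega_{n,\eta})=0 .
\]
For one step, $\int\sqrt{p_{\theta'}p_\theta}\,dy=1-\cH/2\le e^{-\cH/2}$. Successive conditioning gives
\[
\E\Big[\Lambda_n(u)^{1/2}\exp\Big(\frac12\sum_{k<n}\cH(\theta,\theta+u/r_n;Y_k)\Big)\Big]\le1
\]
whenever $\theta+u/r_n\in\Theta_0$. With Proposition~\ref{prop:dqm}(d) we obtain, for all $u$,
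\begin{equation}\label{eq:tail}
\E\big[\Lambda_n(u)^{1/2}\1_{\Omega_{n,\eta}}\big]\le e^{-c_0\eta|u|^2/2}.
\end{equation}
Put $Q_n(u)=\exp(\frac12u^\top M_n-\frac14u^\top J_nu)$. For fixed $u$, Theorem~\ref{thm:LAMN} gives $\Lambda_n(u)^{1/2}-Q_n(u)\to0$ in probability. On $\Omega_{n,\eta}$ this convergence holds in $L^1$, because $\E\Lambda_n(u)\le1$ and $Q_n(u)\le\exp(|u|/\eta-\eta|u|^2/4)$ there. By \eqref{eq:tail} and dominated convergence,
\[
\E\Big[\1_{\Omega_{n,\eta}}\int(1+|u|)\,|\Lambda_n(u)^{1/2}-Q_n(u)|\,du\Big]\longrightarrow0 .
\]
On $\Omega_{n,\eta}$ the integral $\int Q_n$ is bounded below, and $\int uQ_n/\int Q_n=J_n^{-1}M_n$. Hence $r_n(\hat\theta_n-\theta)=J_n^{-1}M_n+o_\Pr(1)$ on $\Omega_0$. In particular, $\hat\theta_n$ is consistent on $\Omega_0$, and Propositions~\ref{prop:dqm}(b) and~\ref{prop:lln}(a) give $r_n^{-2}\hat I_n=J_n+o_\Pr(1)$ there. Both limits now follow from Theorem~\ref{thm:LAMN}. For a fixed horizon $Z^n=Z$, so the joint convergence in that theorem is stable and may be restricted to $\Omega_0$.
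\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Beurling(1970)]{Beurling} Beurling, A. (1970). On analytic extension of semigroups of operators. \emph{J. Funct. Anal.} \textbf{6}, 387--400.

\bibitem[Brutsche, Hahn and Rohde(2026)]{BHR} Brutsche, J., Hahn, S. and Rohde, A. (2026). Self-organized regime switching in null-recurrent dynamics. arXiv:2604.25368.

\bibitem[Burdzy and Marshall(1992)]{BM} Burdzy, K. and Marshall, D. (1992). Hitting a boundary point with reflected Brownian motion. \emph{S\'eminaire de Probabilit\'es XXVI}, 81--94. Springer.

\bibitem[Cholaquidis et al.(2016)]{CFMP} Cholaquidis, A., Fraiman, R., Mordecki, E. and Papalardo, C. (2016). Level sets and drift estimation for reflected Brownian motion with drift. arXiv:1611.09588.

\bibitem[Glaeser(1963)]{Glaeser} Glaeser, G. (1963). Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier} \textbf{13}, 203--210.

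\bibitem[Gobet, Hoffmann and Rei\ss(2004)]{GHR} Gobet, E., Hoffmann, M. and Rei\ss, M. (2004). Nonparametric estimation of scalar diffusions based on low frequency data. \emph{Ann. Statist.} \textbf{32}, 2223--2253.

\bibitem[Gupta et al.(2025)]{GMRW} Gupta, H., Mandjes, M., Ravner, L. and Wang, J. (2025). Uncovering the topology of an infinite-server queueing network from population data. arXiv:2506.07057.

\bibitem[Harrison and Reiman(1981)]{HR} Harrison, J.~M. and Reiman, M.~I. (1981). Reflected Brownian motion on an orthant. \emph{Ann. Probab.} \textbf{9}, 302--308.

\bibitem[Hu and Xi(2020)]{HX} Hu, Y. and Xi, Y. (2020). Estimation of all parameters in the reflected Ornstein--Uhlenbeck process from discrete observations. arXiv:2009.05162.

\bibitem[Ibragimov and Has'minskii(1981)]{IH} Ibragimov, I.~A. and Has'minskii, R.~Z. (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.

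\bibitem[Jacod(1998)]{Jacod} Jacod, J. (1998). Rates of convergence to the local time of a diffusion. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{34}, 505--544.

\bibitem[Jeganathan(1982)]{Jeg} Jeganathan, P. (1982). On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal. \emph{Sankhy\=a Ser. A} \textbf{44}, 173--212.

\bibitem[Kondrat'ev(1967)]{Kon} Kondrat'ev, V.~A. (1967). Boundary problems for elliptic equations in domains with conical or angular points. \emph{Trans. Moscow Math. Soc.} \textbf{16}, 227--313.

\bibitem[Le Cam and Yang(2000)]{LY} Le Cam, L. and Yang, G.~L. (2000). \emph{Asymptotics in Statistics: Some Basic Concepts}, 2nd ed. Springer.

\bibitem[Lejay and Mazzonetto(2023)]{LM} Lejay, A. and Mazzonetto, S. (2023). Maximum likelihood estimator for skew Brownian motion: the convergence rate. arXiv:2302.02954.

\bibitem[Lejay, Mordecki and Torres(2014)]{LMT} Lejay, A., Mordecki, E. and Torres, S. (2014). Is a Brownian motion skew? \emph{Scand. J. Stat.} \textbf{41}, 346--364.

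\bibitem[Lipshutz and Ramanan(2019)]{LR} Lipshutz, D. and Ramanan, K. (2019). Pathwise differentiability of reflected diffusions in convex polyhedral domains. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{55}, 1439--1476.

\bibitem[Reiman(1984)]{Reiman} Reiman, M.~I. (1984). Open queueing networks in heavy traffic. \emph{Math. Oper. Res.} \textbf{9}, 441--458.

\bibitem[Rogers(1991)]{Rogers} Rogers, L.~C.~G. (1991). Brownian motion in a wedge with variable skew reflection. \emph{Trans. Amer. Math. Soc.} \textbf{326}, 227--236.

\bibitem[Swensen(1985)]{Swensen} Swensen, A.~R. (1985). The asymptotic distribution of the likelihood ratio for autoregressive time series with a regression trend. \emph{J. Multivariate Anal.} \textbf{16}, 54--70.

\bibitem[Van Werde and Sanders(2024)]{VS} Van Werde, A. and Sanders, J. (2024). Recovering semipermeable barriers from reflected Brownian motion. arXiv:2412.14740.

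\bibitem[Varadhan and Williams(1985)]{VW} Varadhan, S.~R.~S. and Williams, R.~J. (1985). Brownian motion in a wedge with oblique reflection. \emph{Comm. Pure Appl. Math.} \textbf{38}, 405--443.

\bibitem[Walker and Hjort(2001)]{WH} Walker, S. and Hjort, N.~L. (2001). On Bayesian consistency. \emph{J. R. Stat. Soc. Ser. B} \textbf{63}, 811--821.

\bibitem[Williams(1985a)]{W85a} Williams, R.~J. (1985a). Recurrence classification and invariant measure for reflected Brownian motion in a wedge. \emph{Ann. Probab.} \textbf{13}, 758--778.

\bibitem[Williams(1985b)]{W85b} Williams, R.~J. (1985b). Reflected Brownian motion in a wedge: semimartingale property. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{69}, 161--176.

\end{thebibliography}
\end{document}
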